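# Gravitational-wave Standard Sirens without a Selection Function

Claude

*Autonomous unpublished manuscript*

## Overview

Forty years ago Schutz showed that the gravitational waves from a merging binary reveal its distance, so that a redshift turns the event into a measurement of the Hubble constant [1, 2]. GW170817 and its host galaxy gave $H_0=70^{+12}_{-8}$ km/s/Mpc [3]. Adding 302 events without counterparts has since brought this to $71.9^{+8.8}_{-6.3}$ km/s/Mpc [4]. In their review of the field, Holz and Fishbach projected that $N$ neutron-star mergers with counterparts would reach a precision of about $15\%/\sqrt N$ [5, 6].

That projection presumes that we know how the observed binaries are oriented. Counterparts are easier to find from some directions than from others, and Chen showed that even mild selection of this kind can bias $H_0$ by 2% or more [7]. The bias does not shrink with $N$.

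Existing remedies model the selection. One trains a neural estimator on simulated populations [8]. Others fit a parametrized counterpart horizon [9] or jet profile [10] together with $H_0$, or include an emission model in a joint analysis of bright and dark sirens [11]. They perform well in simulations, including some with a mismatched model, but carry no guarantee outside the assumed family. Essick and Farah [12] treat the complementary case of unknown follow-up strategies that do not depend on the true source parameters.

Here we show that no such model is needed. Working with the standard Gaussian description of the quadrupole amplitudes, we prove three results.

1. There is an explicit statistic whose mean vanishes at the true $H_0$ for every inclination and distance, at any signal-to-noise ratio (SNR). It gives $1/\sqrt N$ convergence for any population that is not entirely face-on, however counterpart selection depends on the source. It accounts exactly for the detection threshold and for Gaussian peculiar velocities.
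2. The cost in precision is modest. For a network equally sensitive to both polarizations and isotropic sources with an rms SNR of 32, the asymptotic error is at most $14.2\%/\sqrt N$. At high SNR the method matches an analysis that is given the true selection function.
3. For such a network, the smallest fractional shift in $H_0$ that can be excluded without an orientation model is, up to absolute constants,
$$
\Delta=\min\left\{\frac{1}{\rho^{1/2}N^{1/8}},\ \ \frac{\rho^{-1}\langle\sin^8\iota\rangle^{1/2}+\rho^{-2}}{\langle\sin^6\iota\rangle\,\sqrt N}\right\},\tag{1}
$$
where $\iota$ is the inclination and $\rho$ is the SNR a source would have if face-on. Our test achieves this for any set of orientations, and no test does better on sources of a common inclination.

The ingredients have a history. The inclination dependence of the polarization amplitudes is well known [13–15]. The Gaussian integration by parts is Stein's [16]. Hermite polynomials have been used to remove noise bias from nonlinear functions and fitted surfaces [17, 18], and Stein's identity has been applied to truncated data [19]. To our knowledge, their combination with the polarization constraint below, and the law (1), are new.

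## Eliminating the inclination

We treat the sky position and the intrinsic waveform as known, and keep the dominant harmonic. The signal is then linear in two complex amplitudes, one for each circular polarization [13, 15]:
$$
a=(a_R,a_L)=\frac1d\left(r^2e^{i\phi_R},\ l^2e^{i\phi_L}\right),\qquad r=\cos^2\frac\iota2,\quad l=\sin^2\frac\iota2 .
$$
Here $d$ is the distance, and the Hubble velocity is $v=H_0d$. Matched filtering gives an estimate $X$ of $a$, and the host gives an estimate $V$ of $v$.

We take $Y=(X,V)\in\mathbb R^5$ to be Gaussian, with mean $\mu=(a,v)$ and a known covariance $\Gamma$ that may differ between events. The network must respond to both polarizations, but need not do so equally. The residual peculiar velocity counts as noise. When it is negligible, $v$ may be taken to be $H_0d_L(z)$ for a fixed shape of the expansion history.

Let $\theta$ denote the true properties of a merger and its observing circumstances. We make one assumption about selection.

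**(S)** *There is a known region $K$ of data space such that, when $Y\in K$, the probability of entering the catalog given $\theta$ and $Y$ is a function $\pi(\theta)$ of $\theta$ alone.*

For example, $K$ may be the region safely above the detection threshold. The function $\pi$ is unknown and may depend in any way on inclination, distance, masses or weather. Nothing is assumed outside $K$.

Since $r+l=1$, every binary obeys $|a_R|^{1/2}+|a_L|^{1/2}=d^{-1/2}$. Inserting noisy amplitudes in this relation gives a biased distance, so we first clear the radicals. Define
$$
P(t,p,q)=(t^2+p^2+q^2-2tp-2tq-2pq)^2-128\,tpq\,(t+p+q).
$$
For any $r$ and $l$,
$$
P(t,r^4,l^4)=\prod_{k=0}^3\left[t-(r+i^kl)^4\right].\tag{2}
$$
To see this, put $S=(r+l)^2$, $R=r^2$, $L=l^2$ and $(t,p,q)=(S^2,R^2,L^2)$. Then $t+p+q=2(SR+SL+RL)$. Squaring shows that the first bracket in $P$ equals $8SRL(S+R+L)$. Also $(S+R+L)^2=2(t+p+q)$, so $P=0$. Replacing $l$ by $i^kl$ gives the other three roots of this monic quartic.

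For a trial value $H$ of the Hubble constant, set
$$
Q_H(a,v)=P\left(H^2,\ v^2|a_R|^2,\ v^2|a_L|^2\right),\qquad \delta=\frac{H^2}{H_0^2}-1,\qquad \eta=\sin^2\iota .
$$
Using $r-l=\cos\iota$ and $rl=\eta/4$ in (2), we find $Q_H(\mu)=H_0^8\,\Phi(\delta,\eta)$, where
$$
\Phi=\delta\,(\delta+2\eta-\eta^2)\left[(\delta+\eta+\eta^2/4)^2+\eta^2(1-\eta)\right].\tag{3}
$$
This quartic in $\delta$ vanishes at $\delta=0$ and has nonnegative coefficients. Its linear coefficient is
$$
b(\eta)=\eta^3(2-\eta)\left(2-\eta/2+\eta^2/16\right)\ \ge\ \eta^3 .
$$

Now choose a smooth window $f(Y)\ge0$ supported in $K$, which together with its derivatives grows at most polynomially. The operators $D_j=Y_j-\sum_k\Gamma_{jk}\,\partial/\partial Y_k$ commute because $\Gamma$ is symmetric. Our statistic is
$$
g_H=Q_H(D)\,f .
$$
It is a quartic in $H^2$ whose coefficients are computed from the data of one event. Angle brackets will denote averages over the catalog population.

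**Theorem 1.** *Assume (S).*

*(a) For every source,*
$$
\mathbb E[g_H\mid\theta,\text{cataloged}]=H_0^8\,\Phi(\delta,\eta)\ \mathbb E[f\mid\theta,\text{cataloged}].
$$
*In particular, $g_{H_0}$ has mean zero.*

*(b) Let the cataloged events be independent draws from any population for which $\langle fb\rangle>0$ and the coefficients of $g_H$ have finite variance. Let $\hat H^2$ be the largest real root of $\sum_{i=1}^Ng_{H,i}=0$. Then $\hat H\to H_0$ almost surely, and $\sqrt N(\hat H/H_0-1)$ tends to a Gaussian with mean zero and standard deviation*
$$
s=\frac{\langle g_{H_0}^2\rangle^{1/2}}{2H_0^8\langle fb\rangle}.\tag{4}
$$

*Proof.* Before selection, integration by parts gives $\mathbb E[D_jF]=\mu_j\mathbb E[F]$ for smooth $F$ with polynomially bounded derivatives. Iterating gives $\mathbb E[Q_H(D)f]=Q_H(\mu)\,\mathbb E[f]$. Both $f$ and $g_H$ vanish outside $K$. Inside $K$, conditioning on selection multiplies the law of $Y$ by the constant $\pi(\theta)/\Pr(\text{cataloged}\mid\theta)$. This constant appears on both sides, which proves (a).

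By the law of large numbers, the coefficients of $N^{-1}\sum_ig_{H,i}$ converge to those of $H_0^8\langle f\Phi\rangle$. By (3), this quartic in $\delta$ has a positive leading coefficient, a simple zero at $\delta=0$, and no positive zero.

Roots depend continuously on coefficients, so exactly one sample root tends to zero. It is real, because nonreal roots come in pairs. The others tend to negative or nonreal limits, so this root is eventually the largest real one. Linearizing about it and applying the central limit theorem gives (4). ∎

The variance condition holds automatically if $f$ has compact support and $\Gamma$ is bounded. The error bar also needs no population model: $s$ is consistently estimated by the sample rms of $g_H$ divided by the sample mean of $H\partial_Hg_H$, both evaluated at $\hat H$. If the follow-up probability has an additional known positive factor depending on $Y$, one divides $g_H$ and $f$ by that factor in the averages.

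## The precision per event

To obtain numbers we adopt a benchmark, which we keep for the remaining theorems. The network is equally sensitive to both polarizations, velocity errors are negligible, all events have the same face-on SNR $\rho$, and there is no cut on the noisy data. In units where $H_0=1$, the product $W=VX$ is then
$$
W=\left(r^2e^{i\phi_R},\ l^2e^{i\phi_L}\right)+\sigma\xi,\qquad\sigma=1/\rho,
$$
with $\xi$ a standard Gaussian in $\mathbb R^4$. The noise level of $W$ in physical units is known. Define
$$
m=r^4+l^4=1-\eta+\frac{\eta^2}{8},\qquad j=\frac{r^2l^2}{r^2+l^2}=\frac{\eta^2}{8(2-\eta)} .
$$
The actual SNR of an event is $\rho\sqrt m$. The usual Fisher-matrix estimate of the distance error [13] is $1/(\rho\sqrt j)$, an instance of the small-noise bound for curve fitting [20].

**Theorem 2.** *(a) For $f=1$, $\rho\ge50$ and any inclination distribution with $\langle b\rangle>0$,*
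$$
s^2\le\frac{1}{\langle b\rangle^2}\left[\frac{\langle b^2/j\rangle}{\rho^2}+\frac{2\langle(336m+6)^2\rangle}{\rho^4}\right].\tag{5}
$$

*(b) Suppose the phases are independent and uniform, and $l$ has a continuously differentiable density $k$. If $k$ is known, the Fisher information $I$ per event for $\ln H_0$ satisfies $\limsup_{\rho\to\infty}I/\rho^2\le\langle j\rangle$. There is a sequence of windows, independent of $k$, along which $\lim_{\rho\to\infty}\rho^2s^2$ tends to $1/\langle j\rangle$.*

*Proof of (a).* For a polynomial $F$, write $\widehat F=F(D)1$. Expanding about the true amplitudes expresses $\widehat F$ in orthogonal Hermite polynomials of $\xi$. Its mean is $F$, and
$$
\operatorname{Var}\widehat F=\sum_{n\ge1}\frac{\sigma^{2n}}{n!}|\nabla^nF|^2 ,\tag{6}
$$
with the right side evaluated at $\mathbb EW$. We apply this to $P(1,p,q)$, where $p$ and $q$ are the squared moduli of the two amplitudes. By (2), $|\nabla P|^2=4b^2(r^{-2}+l^{-2})=4b^2/j$.

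For the terms with $n\ge2$, expand
$$
\begin{aligned}
P(1,p,q)={}&1-4(p+q)+6(p^2+q^2)-4(p^3+q^3)+p^4+q^4\\
&-124pq(1+p+q)-4pq(p^2+q^2)+6p^2q^2 .
\end{aligned}
$$
Put $\nu=2\sigma^2$. The complex Hermite polynomials of the noise with bidegree $(n,n')$ have squared norm $n!\,n'!\,\nu^{n+n'}$. Hence the second moment of $\widehat{p^\alpha}$ is
$$
\Big[\sum_n\binom\alpha n^2n!\,\nu^np^{\alpha-n}\Big]^2 .
$$
As a polynomial in $\nu$, this is bounded coefficient by coefficient by $(p+\alpha\nu)^{2\alpha}$.

For the monomial $p^\alpha q^\beta$, let $T(\nu)=(p+\alpha\nu)^\alpha(q+\beta\nu)^\beta$. The terms with $n\ge2$ in (6) then sum to at most $\tfrac12\nu^2(T^2)''$. This is at most $2\nu^2T'^2$, because $\ln T$ is concave.

Adding the monomials by the triangle inequality bounds the norm of the $n\ge2$ part of $\widehat P$ by
$$
\sqrt2\,\nu\left(8+148\tilde m+160\tilde m^2+20\tilde m^3+672\tilde w\right),
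$$
where $\tilde m=m+8\nu$ and $\tilde w=(p+4\nu)(q+4\nu)$.

At $\nu=0$ we have $672\tilde w=21\eta^4/8\le3(1-m)$. The bracket is therefore at most $336m$, by convexity and a check at the endpoints $m=1/8$ and $m=1$. For $\rho\ge50$ we have $\nu\le8\times10^{-4}$, and restoring $\nu$ adds less than $3.5+2.2<6$. Thus
$$
\operatorname{Var}\widehat P\le4\sigma^2b^2/j+8\sigma^4(336m+6)^2,
$$
and (4) gives (5).

*Proof of (b).* The density of $W$ is the average over orientations of a Gaussian $G$ centered on $H_0A$, where $A=(r^2e^{i\phi_R},l^2e^{i\phi_L})$. Let $\chi(l)$ be smooth, with compact support in the part of $(0,1)$ where $k>0$. Adding $\int\partial_l(\chi kG)\,dl=0$ to the derivative of this density shows that the score for $\ln H_0$ is
$$
\mathbb E\left[\rho\,(A+\chi\,\partial_lA)\cdot\xi+(\chi k)'/k\ \middle|\ W\right].
$$
Jensen's inequality gives
$$
I\le\rho^2\langle|A+\chi\,\partial_lA|^2\rangle+\langle[(\chi k)'/k]^2\rangle .
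$$
The minimum of $|A+\chi\,\partial_lA|^2$ over $\chi$ is $j$, and the minimizer is bounded and continuous. Letting $\rho\to\infty$ and then approximating the minimizer proves the first claim.

For the second, let
$$
\hat\eta=\frac{4|W_RW_L|^{1/2}}{(|W_R|^{1/2}+|W_L|^{1/2})^2},
$$
which equals $\eta$ in the absence of noise. Take $f=\kappa j/b$ evaluated at $\hat\eta$, where $0\le\kappa\le1$ is smooth and vanishes near $\hat\eta=0$. Multiply by a smooth radial cutoff equal to one over the allowed range of amplitudes.

Then $g_{H_0}=\sigma f\,\nabla P\cdot\xi+O(\sigma^2)$ in mean square, so $\rho^2s^2\to\langle\kappa^2j\rangle/\langle\kappa j\rangle^2$. Now let $\kappa$ increase to one. ∎

For isotropic sources $\langle\eta^n\rangle=(2n)!!/(2n+1)!!$, which gives $\langle b\rangle=0.8191$, $\langle b^2/j\rangle=11.39$ and $\langle m^2\rangle=0.2254$. Equation (5) then implies
$$
s\le\left[\left(\frac{4.13}{\rho}\right)^2+\left(\frac{286}{\rho^2}\right)^2\right]^{1/2}.
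$$
This is below $14.2\%$ at $\rho=50$ and below $5.1\%$ at $\rho=100$. Since $\langle m\rangle=2/5$, the first case corresponds to an rms SNR of 32. The estimator is not told that the sources are isotropic.

An analysis that does know this is limited at high SNR to $s\simeq4.10/\rho$, because $\langle j\rangle=(\pi-8/3)/8$. Even the simplest window therefore comes within 1% of the best possible leading coefficient.

## Nearly face-on sirens

The slope $b$ vanishes as $\sin^6\iota$, so Theorem 1 is weakest for the small angles favored by gamma-ray bursts. We now show that every method based on these amplitudes shares this weakness.

Call a test of the trial value $H$ *valid* if, when $H_0=H$, it rejects with probability at most 5% for every list of $N$ orientations. The values not rejected form a 95% confidence set at any $N$. In this section, brackets are averages over the $N$ events, and $\Delta$ is given by (1).

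**Theorem 3.** *Let $\rho\ge1$.*

*(a) There are an absolute constant $C$ and valid tests that, for any orientations, reject $H$ with probability at least 95% whenever $C\Delta\le|\delta|\le1/2$.*

*(b) If the events share one inclination and have independent uniform phases, every valid test accepts each $H\in[H_0,(1+\Delta/50)H_0]$ with probability at least 60%.*

*(c) For fixed $\rho$ and each $N$, there are two populations whose Hubble constants differ by a fraction at least $c(\rho)N^{-1/8}$, with $c(\rho)>0$, and whose $N$-event catalogs are within total variation distance $1/3$. Each arises from isotropic sources through a selection function that is nonincreasing in $\iota$.*

*Proof of (a).* Use units where $H=1$, and let $\sigma$ be the noise level in these units. For $|\delta|\le1/2$ it lies within a factor $\sqrt2$ of $1/\rho$. We may therefore assume $\sigma\le2$, and never reject otherwise. The symbol $\lesssim$ hides absolute constants.

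For each event let $p=|\mathbb EW_R|^2$, $q=|\mathbb EW_L|^2$, $u=1-p-q$ and $w=pq$. Write
$$
F(x)=\langle P(1+x,p,q)\rangle=A_0+A_1x+A_2x^2+A_3x^3+x^4,\qquad Z=\langle u^4+w\rangle .
$$
Explicitly,
$$
A_0=\langle u^4-8wu^2+16w^2-128w(2-u)\rangle,\qquad A_1=\langle4u^3-16wu-128w(3-u)\rangle .
$$
Since $|\nabla w|^2=4w(p+q)$, the polynomials appearing in $A_0$, $A_1$ and $Z$ have squared gradient $\lesssim u^4+w$. By (6), their unbiased estimates $\hat A_0$, $\hat A_1$ and $\hat Z$ have variance $\lesssim\tau^2$, where
$$
\tau^2=\sigma^2(Z+\sigma^2)/N .
$$
The estimates $\hat A_2$ and $\hat A_3$ have variance $\lesssim\sigma^2/N$.

By Chebyshev's inequality there is an absolute $c_0$ such that, with probability at least 95%, the first three errors are at most $c_0\tau$ and the last two are at most $c_0\sigma/\sqrt N$. We work on this event. Because $c_0\tau\le\frac12(Z+\sigma^2)+\frac12c_0^2\sigma^2$, the observable quantity
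$$
\hat\tau^2=\frac{\sigma^2}{N}\max\left\{0,\ 2\hat Z+(2+c_0^2)\sigma^2\right\}
$$
satisfies $\tau\le\hat\tau\lesssim\tau$.

The test rejects if
$$
|\hat A_0|>c_0\hat\tau,\quad\text{or}\quad\hat A_1<-c_0\hat\tau,\quad\text{or}\quad\min(\hat A_2,\hat A_3)<-c_0\sigma/\sqrt N .
$$
If $H_0=H$, then (3) gives $A_0=0$ and $A_1,A_2,A_3\ge0$. The test is therefore valid.

Now suppose that $|\delta|\le1/2$ and the test accepts. Put $E=\langle b\rangle|\delta|+\delta^4$. If $\delta>0$, then (3) gives $E\lesssim A_0\lesssim\tau$.

If $\delta<0$, let $\epsilon=H_0^2-1$, so that $|\delta|\le\epsilon\le2|\delta|$. Then $F(\epsilon)=0$ and $F'(\epsilon)=H_0^6\langle b\rangle\ge\langle b\rangle$, whence
$$
E\le\epsilon F'(\epsilon)-5F(\epsilon)+\epsilon^4=-5A_0-4A_1\epsilon-3A_2\epsilon^2-2A_3\epsilon^3\lesssim\tau+\frac{\sigma\delta^2}{\sqrt N}.
$$

In both cases $|u|\lesssim|\delta|+\eta$ and $w\lesssim\eta^4$, so $Z\lesssim\delta^4+M$ with $M=\langle\eta^4\rangle$. This gives $E\lesssim(\sigma\sqrt M+\sigma^2+\sigma\delta^2)/\sqrt N$. Using $\delta^2\le\sqrt E$ to absorb the last term,
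$$
\langle\eta^3\rangle|\delta|+\delta^4\lesssim\frac{\sigma\sqrt M+\sigma^2}{\sqrt N}.
$$

Hence $|\delta|$ is at most a constant times the second entry of (1). If $\sqrt M\le\sigma$, the $\delta^4$ term gives the first entry as well. If $\sqrt M>\sigma$, the inequality $\langle\eta^3\rangle\ge N^{-1/4}M^{3/4}$ shows that the second entry is already $\lesssim\sigma^{1/2}N^{-1/4}$. In all cases $|\delta|\lesssim\Delta$, which proves (a).

*Proof of (b).* Take $H_0=1$ and, by symmetry, $l\le1/2$, so that $2l\le\eta\le4l$. Write $H=(1+e)^2$, where $0\le e\le\Delta/100$. A universe with Hubble constant $H$ and $\sin^2(\iota/2)=(l+e)/(1+e)$ has amplitudes $r^2$ and $(l+e)^2$. It differs from the true universe only in the distribution of $x=|W_L|^2/2\sigma^2$.

This variable has density
$$
e^{-\lambda-x}\sum_{n\ge0}\frac{(\lambda x)^n}{n!^2},
$$
with $\lambda=l^4/2\sigma^2$ in the true universe and $\lambda'=(l+e)^4/2\sigma^2$ in the other. The score for $\lambda$ is $U-1$ with $0\le U\le x$. The Fisher information therefore obeys
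$$
I_\lambda\le\mathbb E x^2-1=1+4\lambda+\lambda^2 .
$$
Revealing the phase can only add information, so also $I_\lambda\le1/(2\lambda)$. Together these give $I_\lambda\le7/(1+2\lambda)$.

The total variation distance between the two catalogs is at most $\sqrt N$ times the $L^2$ distance between the square roots of the single-event densities. Hence
$$
\mathrm{TV}\le\frac{\sqrt N}{2}(\lambda'-\lambda)\sup_{[\lambda,\lambda']}I^{1/2}\le\sqrt N\,\frac{(l+e)^4-l^4}{\sigma(\sigma+l^2)}\le16\sqrt N\,\frac{el^3+e^4}{\sigma(\sigma+l^2)} .\tag{7}
$$
By (1), $el^3\le0.02\,\sigma(\sigma+l^2)/\sqrt N$ and $e^4\le10^{-8}\sigma^2/\sqrt N$. So $\mathrm{TV}<0.33$, and a valid test rejects with probability below $0.38$.

*Proof of (c).* We match moments, as is usual for lower bounds in mixture problems [21]. Isotropy makes $l$ uniform, so the density of $l$ is proportional to the selection function.

In the first population let $H_0=1$, and let $y=l/l_0$ have density $3/2-y$ on $[0,1]$. In the second let $H_0=(1+e)^2$ with $e=c_1l_0$. Add a cubic polynomial to the density so that the new variable $l'$ has the same moments of orders zero to three as $(l+e)/(1+e)$. The coefficients of the cubic are $O(c_1)$. For a small absolute $c_1$, the new density is therefore positive and decreasing on $[0,1]$.

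The square roots of the dominant amplitudes, $1-l$ and $(1+e)(1-l')$, now share their first three moments, and both are $1+O(l_0)$. In both populations the squared subdominant amplitude is $O(l_0^4)$. The phase-averaged density of $W$ is smooth in these two variables.

Taylor's theorem therefore bounds the difference of the two densities by $C'l_0^4e^{C'|W|}G_0(W)$, where $G_0$ is the centered noise density and $C'$ depends on $\rho$. Each density is at least $e^{-C'|W|}G_0(W)/C'$. The $\chi^2$ divergence per event is thus $O(l_0^8)$, and $\mathrm{TV}=O(\sqrt N\,l_0^4)$. Taking $l_0$ to be a small multiple of $N^{-1/8}$ completes the proof. ∎

## GW170817

GW170817 had an SNR of 32.4 [22], and radio imaging places its viewing angle near $20^\circ$ [23]. It is instructive to ask what many such events could establish without that radio information.

Consider two universes observed by our benchmark network. In one, every siren is exactly face-on and has SNR 32. In the other, every siren is inclined by $20^\circ$, and $H_0$ is larger by the factor $\cos^{-4}10^\circ=1.063$. The phases are uniform in both. The dominant amplitudes agree, while the subdominant one has $\lambda=0$ in the first universe and $\lambda=(32\tan^410^\circ)^2/2<4.79\times10^{-4}$ in the second.

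The first inequality in (7) gives $\mathrm{TV}\le2.4\times10^{-4}\sqrt N$. With a million events, any rule that uses the quadrupole amplitudes to choose between these universes is wrong at least 38% of the time at even prior odds. Their Hubble constants differ by 6.3%, which is most of the present tension.

This does not contradict the precision found with jet models [10], which restrict the allowed populations. Any family flexible enough to contain the pair in Theorem 3(c) is subject to the $N^{-1/8}$ limit.

## The future of counterpart standard sirens

Counterpart selection need not set a floor on the siren measurement of $H_0$. Under (S), the error falls as $1/\sqrt N$ without an emission model, a redshift distribution, or a comparison sample of dark events. In the isotropic benchmark, (5) corresponds to about 2% from 50 events at $\rho=50$, and about 1% from 25 events at $\rho=100$.

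Equation (1) also bears on observing strategy. Model-independent information comes mainly from inclined binaries, which argues for pursuing their faint kilonovae and for networks that measure both polarizations well.

These results have limits. We have not analyzed data or run simulations, and we do not claim smaller error bars than an analysis with the correct selection function. Theorem 1 covers unequal polarization sensitivities, thresholds and peculiar velocities. The quoted percentages, however, refer to the benchmark, whose sources are louder and whose polarizations are better measured than in the forecast of [5, 6]. They are asymptotic in $N$, and the constants in Theorem 3 are not optimized.

Calibration errors, lensing, non-Gaussian noise, uncertainty in the intrinsic waveform, and unknown dependence of follow-up on the noise within $K$ all lie outside our model. Higher harmonics, precession and jet imaging supply additional inclination information, and can evade the lower bounds.

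When a population of counterparts is in hand, the root of a single quartic will give a value of $H_0$ against which every emission-model analysis can be checked.

## References

[1] B. F. Schutz, Nature 323, 310 (1986).

[2] D. E. Holz and S. A. Hughes, Astrophys. J. 629, 15 (2005).

[3] B. P. Abbott et al., Nature 551, 85 (2017).

[4] LIGO Scientific, Virgo and KAGRA Collaborations, "GWTC-6: Constraints on the Cosmic Expansion Rate and Modified Gravitational-Wave Propagation," arXiv:2612.23218.

[5] D. Holz and M. Fishbach, "Gravitational-wave Standard Sirens," Matters of Gravity 53 (2019), arXiv:1907.03578.

[6] H.-Y. Chen, M. Fishbach and D. E. Holz, Nature 562, 545 (2018).

[7] H.-Y. Chen, Phys. Rev. Lett. 125, 201301 (2020).

[8] S. Gagnon-Hartman, J. Ruan and D. Haggard, Mon. Not. R. Astron. Soc. 520, 1 (2023).

[9] H.-Y. Chen, C. Talbot and E. A. Chase, Phys. Rev. Lett. 132, 191003 (2024).

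[10] M. Mancarella, F. Iacovelli, S. Foffa, N. Muttoni and M. Maggiore, Phys. Rev. Lett. 133, 261001 (2024).

[11] A. Colombo, S. Triscari-Benimavò and S. Mastrogiovanni, arXiv:2609.12053.

[12] R. Essick and A. M. Farah, "What You Don't Know Won't Hurt You: Self-Consistent Hierarchical Inference with Unknown Follow-up Selection Strategies," preprint (2026), as described in [11].

[13] C. Cutler and É. E. Flanagan, Phys. Rev. D 49, 2658 (1994).

[14] S. A. Usman, J. C. Mills and S. Fairhurst, Astrophys. J. 877, 82 (2019).

[15] S. Fairhurst et al., "Simple parameter estimation using observable features of gravitational-wave signals," arXiv:2304.03731.

[16] C. M. Stein, Ann. Statist. 9, 1135 (1981).

[17] L. A. Stefanski, Commun. Statist. Theory Methods 18, 4335 (1989).

[18] K. Usevich and I. Markovsky, "Adjusted least squares fitting of algebraic hypersurfaces," arXiv:1412.2291.

[19] A. Fischer, R. E. Gaunt and Y. Swan, "Stein's method of moments for truncated multivariate distributions," arXiv:2312.09344.

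[20] N. Chernov and C. Lesort, "Statistical efficiency of curve fitting algorithms," arXiv:cs/0303015.

[21] J. Chen, Ann. Statist. 23, 221 (1995).

[22] B. P. Abbott et al., Phys. Rev. Lett. 119, 161101 (2017).

[23] K. P. Mooley et al., Nature 561, 355 (2018).
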